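\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{problem}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\tup}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Th}{Th}

\title{Symmetric equational bases for varieties of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice identity is symmetric if each of its two sides is invariant under all permutations of the variables. Aburub and Gyenizse conjectured that every variety of lattices can be defined by symmetric identities and, more strongly, that this can be done without increasing the number of variables. We prove the first conjecture and refute the second. We show that a variety defined by identities in $k$ variables is defined by symmetric identities in $2k-1$ variables. This number is the least possible for every $k\geq 6$, and it is within one of the least possible for $k=3,4,5$. Moreover, every finitely based variety of lattices is defined by a single symmetric identity.
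\end{abstract}

\section{Introduction}\label{sec:intro}

In 1941 Whitman~\cite{Whitman1} solved the word problem for free lattices, and a year later he showed that the free lattice on three generators contains a free lattice of countably infinite rank~\cite{Whitman2}. The systematic study of lattice identities followed J\'onsson's work on congruence distributive varieties~\cite{Jonsson}. One of its early results is McKenzie's theorem that the identities of every finite lattice have a finite basis~\cite{McKenzie}. Besides asking how large a basis has to be, one can ask what form its members can be given. The best-known example is distributivity, which is equivalent to the \emph{median law}
\[
(x\wedge y)\vee(x\wedge z)\vee(y\wedge z)\approx(x\vee y)\wedge(x\vee z)\wedge(y\vee z).
\]
Both sides of this identity are \emph{symmetric terms}, that is, they are invariant under all permutations of the variables. An identity between symmetric terms is called a \emph{symmetric identity}.

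Symmetric terms are plentiful. Cz\'edli, Gyenizse, and Kunos~\cite{CGK} strengthened Whitman's embedding theorem by finding a free lattice of countably infinite rank that consists of symmetric ternary terms. More recently, Aburub and Gyenizse~\cite{AG} computed the symmetric ternary term operations of all lattices with at most six elements, and gave a symmetric characterisation of modularity in three variables. They also pointed out that the obvious way to symmetrise an identity loses information. For instance, if each side of the usual distributive law is replaced by the meet of its permuted copies, then the resulting identity holds in all lattices.

For a variety of lattices $\V$, let $\V^{\sym}$ be the variety defined by the symmetric identities that hold in $\V$; it is called the \emph{symmetric part} of $\V$. Let $\V^{\sym}_n$ be the variety defined by those of them that have at most $n$ variables. The following two statements are Conjectures~1 and~2 of~\cite{AG}.
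\begin{enumerate}[(C1)]
\item Every variety of lattices $\V$ satisfies $\V=\V^{\sym}$.
\item If $\V$ is defined by identities in at most $k$ variables, then $\V=\V^{\sym}_k$.
\end{enumerate}
To treat them together, we denote by $N(k)$ the least $n$ such that $\V=\V_n^{\sym}$ for every variety of lattices $\V$ defined by identities in at most $k$ variables, and we put $N(k)=\infty$ if there is no such $n$. Thus (C2) says that $N(k)\leq k$, and (C1) holds if $N(k)$ is always finite. To our knowledge, no finite upper bound on $N(k)$ was known for any $k\geq 3$.

\subsection*{Contributions}
We settle both conjectures. We prove that $2k-2\leq N(k)\leq 2k-1$ for every $k\geq 3$, and that
\[
N(k)=2k-1\qquad\text{for every } k\geq 6
\]
(see Corollary~\ref{cor:main}). Hence (C1) is true, while (C2) fails for every $k\geq 3$. The upper bound is explicit: from a given identity we write down an equivalent finite set of symmetric identities (Theorem~\ref{thm:upper}). With more variables, one symmetric identity is enough (Theorem~\ref{thm:single}). The lower bounds come from finite lattices that we build from the projective plane of order three, using Day's doubling construction~\cite{Day} and J\'onsson's lemma.

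\section{Preliminaries}\label{sec:prelim}

We first fix the terminology and collect the standard tools that the proofs require. General references are~\cite{FJN,Gratzer}.

\subsection{Symmetric terms and identities}

Unless stated otherwise, terms are lattice terms, and identities are considered relative to the lattice axioms. Two sets of identities are \emph{equivalent} if they hold in the same lattices. We regard an inequality $p\leq q$ as the identity $p\wedge q\approx p$. Conversely, $p\approx q$ is equivalent to the inequality $p\vee q\leq p\wedge q$, which has the same variables.

\begin{Def}
A term $s(x_1,\dots,x_n)$ is \emph{symmetric} if $s(x_1,\dots,x_n)\approx s(x_{\sigma(1)},\dots,x_{\sigma(n)})$ holds in all lattices, for every permutation $\sigma$ of $\{1,\dots,n\}$. A \emph{symmetric identity of arity $n$} is an identity $s\approx t$ in which $s$ and $t$ are symmetric terms in $x_1,\dots,x_n$.
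\end{Def}

For a finite family $(t_i)_{i\in I}$ of terms, or of elements of a lattice, and for $1\leq h\leq |I|$, we define the \emph{threshold}
\[
\Th_h(t_i\mid i\in I)\coloneqq\bigvee_{J\subseteq I,\ |J|=h}\ \bigwedge_{i\in J}t_i .
\]
It does not depend on the order in which the family is listed.

\begin{Lem}\label{lem:padding}
Every symmetric identity of arity $n$ is equivalent to a symmetric identity of arity $n+1$.
\end{Lem}
\begin{proof}
For a symmetric $n$-ary term $s$, let $s'$ be the join of the $n+1$ terms obtained by applying $s$ to all but one of the variables $x_1,\dots,x_{n+1}$. Then $s'$ is symmetric, and $s\approx t$ implies $s'\approx t'$. Since $s$ is symmetric and monotone, we have $s'(x_1,\dots,x_n,x_1\wedge\dots\wedge x_n)\approx s(x_1,\dots,x_n)$ in all lattices. This gives the converse implication.
\end{proof}

\subsection{Inserting and doubling elements}\label{sec:constructions}

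Let $P$ be a finite lattice, and let $a_i^-<a_i^+$ be elements of $P$, for $i=1,\dots,k$. To \emph{insert} $a_i$ between $a_i^-$ and $a_i^+$, we adjoin new elements $a_1,\dots,a_k$ to $P$, write $w^-=w^+=w$ for $w\in P$, and order distinct elements by
\[
w<w'\iff w^+\leq (w')^- .
\]
This is a partial order. If $w$ and $w'$ are incomparable, then every common upper bound $t$ satisfies $t\geq t^-\geq w^+\vee (w')^+$, and dually. Thus we obtain a lattice in which
\begin{equation}\label{eq:insert}
w\vee w'=w^+\vee (w')^+,\qquad w\wedge w'=w^-\wedge (w')^-\qquad\text{for incomparable } w,w'.
\end{equation}
In particular, $P$ is a sublattice, and each $a_i$ is \emph{doubly irreducible}, i.e., the other elements form a sublattice. A homomorphism on $P$ that identifies $a_i^-$ with $a_i^+$, for every $i$, extends to the new lattice.

The second construction is due to Day~\cite{Day}. For an element $C$ of a lattice $K$, the lattice $K[C]$ is obtained by replacing $C$ with two elements $C_0<C_1$, each of which compares with the remaining elements as $C$ does. Identifying $C_0$ and $C_1$ is a homomorphism from $K[C]$ onto $K$.

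\begin{Def}
A congruence $\theta$ of $K$ \emph{avoids} $C$ if neither $(h,h\wedge C)$ nor $(h,h\vee C)$ belongs to $\theta$, for any $h\in K$ incomparable with $C$.
\end{Def}

\begin{Lem}\label{lem:doubling}
Let $\kappa$ be the kernel of $K[C]\to K$, and let $\psi$ be a congruence of $K[C]$ with $(C_0,C_1)\notin\psi$. Then the congruence $(\psi\vee\kappa)/\kappa$ of $K$ avoids $C$.
\end{Lem}
\begin{proof}
The congruence $\psi\vee\kappa$ arises from $\psi$ by merging the classes of $C_0$ and $C_1$. Let $h$ be incomparable with $C$, and put $h'\coloneqq h\wedge C_0=h\wedge C_1$. Suppose that $(h,h')\in\psi\vee\kappa$.

If $(h,h')\in\psi$, then $\psi$ identifies $C_0=C_0\vee h'$ with $C_0\vee h\geq C_1$, and hence with $C_1$. Otherwise, $h'/\psi<h/\psi$ are the two merged classes, so $(h',C_0)\in\psi$ and $(h,C_1)\in\psi$. Then $\psi$ identifies $C_1$ with $h\wedge C_1=h'$, and hence with $C_0$. Both cases are impossible. The argument for joins is dual.
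\end{proof}

\subsection{Auxiliary theorems}

We use two classical results. Filters are assumed to be nonempty.

\begin{Thm}[see \cite{Gratzer}]\label{thm:filters}
The filters of a lattice $L$, ordered by reverse inclusion, form a lattice that satisfies every identity of $L$. The principal filters form a sublattice isomorphic to $L$.
\end{Thm}

\begin{Thm}[\cite{Jonsson}]\label{thm:jonsson}
Let $\W$ be the variety generated by a finite set of finite lattices. Every subdirectly irreducible member of $\W$ is a homomorphic image of a sublattice of a lattice in this set.
\end{Thm}

Recall also that the congruence lattice of a lattice is distributive, and that a covering pair belongs to a join of congruences only if it belongs to one of them. The next observation is standard in the theory of free lattices (see~\cite{FJN}).

\begin{Lem}\label{lem:split}
Let $L$ be generated by $a_1,\dots,a_k$, where $k\geq 2$. For every $j$ and every $w\in L$, we have $w\geq a_j$ or $w\leq\bigvee_{i\neq j}a_i$. Dually, we have $w\leq a_j$ or $w\geq\bigwedge_{i\neq j}a_i$.
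\end{Lem}
\begin{proof}
In each case the elements in question form the union of a filter and an ideal. Such a union is a sublattice, and it contains all the generators.
\end{proof}

\section{The symmetric part of a lattice variety}\label{sec:main}

This section is devoted to the bounds on $N(k)$. For the upper bound, we locate the failure of an identity at a single element $v$. We then show that a symmetric term recovers $v$ from the original $k$ arguments together with $k-1$ copies of $v$. For the lower bound, we construct a lattice in which the failure is confined to one covering pair, and no symmetric term of smaller arity can reach this pair from a generating tuple.

\subsection{Symmetric identities of arity \texorpdfstring{$2k-1$}{2k-1}}\label{sec:upper}

Fix terms $p$ and $q$ in $k\geq 2$ variables.

\begin{Lem}\label{lem:critical}
Suppose that $p\leq q$ fails in a lattice $L$. Then the variety generated by $L$ contains a lattice $M$ with a tuple $\tup a\in M^k$ and elements $u<v$ such that
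\begin{enumerate}[(i)]
\item $v\leq p(\tup a)$ and $v\nleq q(\tup a)$;
\item every $w\in M$ with $w<v$ satisfies $w\leq u$;
\item $\bigwedge_i a_i\leq v\leq\bigvee_i a_i$, and for every $j$ we have $v\geq a_j$ or $v\leq\bigvee_{i\neq j}a_i$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $\tup a\in L^k$ with $p(\tup a)\nleq q(\tup a)$. We may assume that $\tup a$ generates $L$. Let $M$ be the lattice of filters of $L$, and regard $L$ as a sublattice of $M$, as in Theorem~\ref{thm:filters}. By Zorn's lemma, there is a filter $v$ that is maximal under inclusion among the filters containing $p(\tup a)$ but not $q(\tup a)$. This gives~(i). Every filter properly containing $v$ contains $q(\tup a)$, so (ii) holds with $u\coloneqq v\wedge q(\tup a)$.

The elements $\bigwedge_i a_i$ and $\bigvee_i a_i$ are the bounds of $L$, and thus of $M$. If $v\nleq\bigvee_{i\neq j}a_i$, then no member of the filter $v$ lies below $\bigvee_{i\neq j}a_i$. By Lemma~\ref{lem:split}, all its members lie above $a_j$, that is, $v\geq a_j$.
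\end{proof}

Let $X\coloneqq\{x_1,\dots,x_n\}$. For a symmetric $n$-ary term $r$ and $1\leq h\leq n^k$, consider the identity
\begin{equation}\tag{$\Sigma_{r,h}$}
\Th_h\big(r\wedge p(\tup y)\mid \tup y\in X^k\big)\approx
\Th_h\big(r\wedge p(\tup y)\wedge q(\tup y)\mid \tup y\in X^k\big).
\end{equation}
A permutation of $X$ permutes each of the two families, so $\Sigma_{r,h}$ is symmetric. It is a consequence of $p\leq q$.

Let $M$, $\tup a$, $u$, $v$ be as in Lemma~\ref{lem:critical}, and let $\tup b\in M^n$. We denote by $\alpha(\tup b)$ the number of tuples $\tup y\in X^k$ for which the value of $p(\tup y)$ at $\tup b$ is at least $v$. We define $\beta(\tup b)$ in the same way, with $p\wedge q$ in place of $p$. Every tuple counted by $\beta(\tup b)$ is counted by $\alpha(\tup b)$.

\begin{Lem}\label{lem:counting}
If $r(\tup b)=v$ and $\beta(\tup b)<h\leq\alpha(\tup b)$, then $\Sigma_{r,h}$ fails at $\tup b$.
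\end{Lem}
\begin{proof}
At $\tup b$, all members of both families are at most $v$. At least $h$ members of the first family are equal to $v$, so the left-hand side is $v$. Fewer than $h$ members of the second family are equal to $v$, and the others are at most $u$ by Lemma~\ref{lem:critical}(ii). Hence the right-hand side is at most $u$.
\end{proof}

It remains to find a suitable $r$. Let $n\coloneqq 2k-1$. For a subset $I\subseteq\{1,\dots,n\}$ of size $k-1$, write $x_I\coloneqq\bigwedge_{i\in I}x_i$, and define
\[
t_I\coloneqq x_I\wedge\bigwedge_{j\notin I}\Big((x_j\wedge x_I)\vee\bigvee_{i\notin I\cup\{j\}}x_i\Big),
\qquad
r_k\coloneqq\bigvee_{|I|=k-1}t_I .
\]
A permutation of the variables permutes the terms $t_I$, so $r_k$ is symmetric.

\begin{Lem}\label{lem:recover}
If $a_1,\dots,a_k$ and $v$ satisfy Lemma~\ref{lem:critical}(iii), then $r_k(a_1,\dots,a_k,v,\dots,v)=v$.
\end{Lem}
\begin{proof}
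We first show that every $t_I$ takes a value at most $v$. This is clear if $I$ contains an index larger than $k$. Otherwise $I=\{1,\dots,k\}\setminus\{j\}$ for some $j\leq k$, and the meetand of $t_I$ indexed by this $j$ has the value $(a_1\wedge\dots\wedge a_k)\vee v=v$.

Now let $I=\{k+1,\dots,n\}$. Then $x_I$ has the value $v$, and the meetand indexed by $j$ has the value $(a_j\wedge v)\vee\bigvee_{i\neq j}a_i$. This is at least $v$ if $v\leq\bigvee_{i\neq j}a_i$. If instead $v\geq a_j$, then it equals $a_1\vee\dots\vee a_k$, which is again at least $v$. Hence $t_I$ takes the value $v$.
\end{proof}

\begin{Thm}\label{thm:upper}
The inequality $p\leq q$ is equivalent to the set of identities $\Sigma_{r_k,h}$, where $1\leq h\leq(2k-1)^k$. In particular, $N(k)\leq 2k-1$.
\end{Thm}
\begin{proof}
These identities follow from $p\leq q$. Suppose that $p\leq q$ fails in $L$. Take $M$, $\tup a$, $v$ from Lemma~\ref{lem:critical}, and put $\tup b\coloneqq(a_1,\dots,a_k,v,\dots,v)\in M^{2k-1}$. By Lemma~\ref{lem:recover}, we have $r_k(\tup b)=v$. The tuple $(x_1,\dots,x_k)$ is counted by $\alpha(\tup b)$ but not by $\beta(\tup b)$. By Lemma~\ref{lem:counting}, the identity with $h=\alpha(\tup b)$ fails in $M$, and therefore in $L$.
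\end{proof}

In this proof the number $h$ depends on $L$. If more variables are available, then we can fix $h$ in advance and adjust the tuple $\tup b$ instead.

\begin{Thm}\label{thm:single}
Every finite set of lattice identities is equivalent to a single symmetric identity.
\end{Thm}
\begin{proof}
Finitely many inequalities $p_i\leq q_i$ in disjoint sets of variables are equivalent to $\bigvee_i p_i\leq\bigvee_i q_i$. Indeed, the $i$-th inequality is recovered by substituting the meet of its variables for all the other variables. So it is enough to consider one inequality $p\leq q$ in $k\geq2$ variables. Put
\[
d\coloneqq(8k^2)^k,\qquad n\coloneqq 8k^2d,\qquad h\coloneqq n^k/2,\qquad r\coloneqq\Th_{kd+1}(x_1,\dots,x_n).
\]
We claim that $\Sigma_{r,h}$ implies $p\leq q$.

Suppose that $p\leq q$ fails in $L$, and apply Lemma~\ref{lem:critical}. For $kd+1\leq j\leq n-kd$, let $\tup b_j\in M^n$ consist of $d$ copies of each $a_i$, followed by $j$ copies of $v$, followed by copies of $u$. Any $kd+1$ entries of $\tup b_j$ include $u$ or $v$, and $v$ occurs at least $kd+1$ times. Thus $r(\tup b_j)=v$. Write $\alpha_j$ and $\beta_j$ for $\alpha(\tup b_j)$ and $\beta(\tup b_j)$. At least $d^k$ tuples $\tup y$ take the value $\tup a$, so $\alpha_j-\beta_j\geq d^k$.

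For the smallest $j$, at most $3kd$ entries differ from $u$. Since $p(u,\dots,u)=u$, we get $\alpha_j\leq k\cdot 3kd\cdot n^{k-1}=\frac38n^k$. For the largest $j$, at most $kd$ entries differ from $v$, and we get $\alpha_j\geq\frac78n^k$ in the same way. Consecutive tuples $\tup b_j$ differ in one entry, so $|\alpha_{j+1}-\alpha_j|\leq kn^{k-1}\leq d^k$. Hence the least $j$ with $\alpha_j\geq h$ satisfies $\alpha_j<h+d^k$, and so $\beta_j<h$. By Lemma~\ref{lem:counting}, the identity $\Sigma_{r,h}$ fails in $M$, and therefore in $L$.
\end{proof}

\subsection{A three-generated lattice}\label{sec:T}

We turn to the lower bounds. Let $D$ be the lattice of subspaces of $\mathbb F_3^3$, with bounds $0_D$ and $1_D$. It is a simple lattice. We view its atoms and coatoms as the points and lines of the projective completion of the affine plane $\mathbb F_3^2$, whose coordinates we call $(\xi,\eta)$. Let $\ell_x$ and $\ell_y$ be the axes $\eta=0$ and $\xi=0$, and let $\infty_x$ and $\infty_y$ be their points at infinity. We single out the points
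\[
z\coloneqq(1,1)\qquad\text{and}\qquad c\coloneqq(1,-1).
\]
The points $\infty_x$, $\infty_y$, $\ell_x\wedge\ell_y$, $z$ form a quadrangle, and a projective plane over a prime field is generated by any quadrangle. Therefore $D$ is generated by $\infty_x,\infty_y,\ell_x,\ell_y,z$. The group $G$ of the eight maps $(\xi,\eta)\mapsto(\pm\xi,\pm\eta)$ and $(\xi,\eta)\mapsto(\pm\eta,\pm\xi)$ acts on $D$ by automorphisms.

\begin{Lem}\label{lem:T}
There is a finite lattice $T$ that contains $D$ as an interval and has elements $x$, $y$ with the following properties.
\begin{enumerate}[(i)]
\item $T$ is generated by $x,y,z$, and $x\wedge y\leq z\leq x\vee y$.
\item $(x\wedge z)\vee(y\wedge z)=0_D$ and $(x\vee z)\wedge(y\vee z)=1_D$.
\item The elements $\nu_x\coloneqq x\wedge(y\vee z)$ and $\mu_x\coloneqq x\vee(y\wedge z)$ satisfy
\[
\nu_x\vee(y\wedge z)=\infty_x,\qquad \mu_x\wedge(y\vee z)=\ell_x .
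\]
The same holds, with $x$ and $y$ interchanged, for the elements $\nu_y$ and $\mu_y$.
\item Every $\gamma\in G$ extends to an automorphism of $T$. This automorphism fixes $x$ and $y$ if $\gamma$ preserves each axis, and interchanges them otherwise.
\item Every congruence of $T$ other than equality identifies all the elements of $D$.
\end{enumerate}
\end{Lem}
\begin{proof}
Consider the product $D\times\{-1,0,1\}^2$ of $D$ and two three-element chains, and identify $d\in D$ with $(d,0,0)$. Insert $x$ between $(\infty_x,1,-1)$ and $(\ell_x,1,-1)$, and insert $y$ between $(\infty_y,-1,1)$ and $(\ell_y,-1,1)$. By~\eqref{eq:insert}, the elements $x\wedge y$ and $x\vee y$ are the bounds of the resulting lattice, and
\begin{align*}
x\wedge z&=(0_D,0,-1), & y\wedge z&=(0_D,-1,0), & \nu_x&=(\infty_x,0,-1), & \nu_y&=(\infty_y,-1,0),\\
x\vee z&=(1_D,1,0), & y\vee z&=(1_D,0,1), & \mu_x&=(\ell_x,1,0), & \mu_y&=(\ell_y,0,1).
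\end{align*}
Thus (i)--(iii) hold in the sublattice $T_0$ generated by $x,y,z$. By~(iii), $T_0$ contains $D$, and $D$ is an interval of $T_0$. Let $G$ act on the first coordinate, and let the maps that interchange the axes also interchange the last two coordinates and the elements $x$, $y$. This is an action by automorphisms. It preserves $T_0$, which is generated by $D\cup\{x,y\}$.

Let $\zeta$ be the join of all congruences of $T_0$ that restrict to equality on $D$. None of them contains the covering pair $(0_D,c)$, so neither does $\zeta$. As $D$ is simple, $\zeta$ restricts to equality on $D$. Moreover, $\zeta$ is invariant under $G$. Hence $T\coloneqq T_0/\zeta$ contains $D$ as an interval and inherits (i)--(iv). Property (v) follows from the definition of $\zeta$ and the simplicity of $D$.
\end{proof}

We denote the bounds of $T$ by $\bot$ and $\top$.

\begin{Def}
A \emph{test} is a join-preserving map $\varphi\colon T\to T$ with $\varphi(\bot)=\bot$ and $\varphi(c)\nleq c$. A tuple $\tup w$ over $T$ is \emph{$e$-linked} if there are a test $\varphi$, distinct positions $i_1,\dots,i_e$, and distinct positions $j_1,\dots,j_e$, such that $\varphi(w_{i_l})\leq w_{j_l}$ for $l=1,\dots,e$. The two lists of positions may overlap.
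\end{Def}

Every $\gamma\in G$ that moves $c$ is a test. The next lemma explains the purpose of the definition.

\begin{Lem}\label{lem:obstruction}
Let $\tup w\in T^{e+l}$ be $e$-linked, where $l\geq0$. There is no symmetric term $s$ of arity $e+2l$ such that
\[
s(\tup w,\bot,\dots,\bot)\geq c\qquad\text{and}\qquad s(\tup w,\top,\dots,\top)\leq c .
\]
\end{Lem}
\begin{proof}
Suppose that $s$ is such a term. Let $\varphi$ be a test witnessing that $\tup w$ is $e$-linked, and denote the two displayed tuples by $\tup w'$ and $\tup w''$. We extend $i_1\mapsto j_1,\dots,i_e\mapsto j_e$ to a permutation $\sigma$ of all $e+2l$ positions. The $l$ remaining positions of $\tup w$ are sent to the last $l$ positions, and the last $l$ positions are sent to the $l$ positions of $\tup w$ not yet used as images. Then $\varphi(w_i')\leq w''_{\sigma(i)}$ for every $i$.

Since $\varphi$ is monotone and preserves joins, induction on terms gives $\varphi(t(\tup w'))\leq t(\varphi(\tup w'))$ for every term $t$. As $s$ is symmetric, we obtain
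\[
\varphi(c)\leq\varphi(s(\tup w'))\leq s(\varphi(\tup w'))\leq s(\tup w'')\leq c,
\]
contrary to the definition of a test.
\end{proof}

\begin{Lem}\label{lem:linked}
The tuple $(x,y,z)$ is $3$-linked. For all $g_1,g_2,g_3,g_4\in T$, the tuple $(x,y,z,g_1,g_2,g_3,g_4)$ is $4$-linked.
\end{Lem}
\begin{proof}
The reflection $\tau\colon(\xi,\eta)\mapsto(\eta,\xi)$ interchanges $x$ and $y$, fixes $z$, and moves $c$. This proves the first claim. Suppose that $\tup w\coloneqq(x,y,z,g_1,g_2,g_3,g_4)$ is not $4$-linked. We begin with three consequences.

\smallskip
(a) \emph{We have $\tau(g_i)\neq g_j$ for all $i$ and $j$, including $i=j$.} Otherwise $\tau$ provides a fourth pair of positions.

\smallskip
(b) \emph{No $g_i$ is one of the points $(\pm1,\pm1)$.} The point $z$ is excluded by~(a). If $g_i=(\delta,\varepsilon)$ is one of the other three, then $(\xi,\eta)\mapsto(\delta\xi,\varepsilon\eta)$ fixes $x$ and $y$, interchanges $z$ and $g_i$, and moves $c$.

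\smallskip
(c) \emph{If $\mu,\nu\in T$ satisfy $c\nleq\mu$ and $\nu\nleq c$, then $|\{i\mid w_i\leq\mu\}|+|\{j\mid w_j\geq\nu\}|\leq3$.} Otherwise, choose subsets $I$ and $J$ of these two sets with $|I|+|J|=4$. The map $\varphi$ that sends the elements below $\mu$ to $\bot$, and all other elements to $\nu$, is a test. We have $\varphi(w_i)\leq w_j$ whenever $i\in I$ or $j\in J$. Pairing the members of $I$ with distinct positions outside $J$, and distinct positions outside $I$ with the members of $J$, shows that $\tup w$ is $4$-linked.

\smallskip
By Lemma~\ref{lem:T}(ii) we have $y\wedge z\leq c\leq y\vee z$. Since $c\nleq\ell_x$ and $\infty_x\nleq c$, Lemma~\ref{lem:T}(iii) gives $c\nleq\mu_x$ and $\nu_x\nleq c$. The same holds for $y$. Thus (c) applies when $\mu$ is $\mu_x$ or $\mu_y$, and $\nu$ is $\nu_x$, $\nu_y$, or a point other than $c$.

Let $\infty_+$ and $\infty_-$ be the points at infinity of the lines $\xi=\eta$ and $\xi=-\eta$. Every element of $D$ above $\infty_-$ is fixed by $\tau$, so it is not among the $g_i$. By Lemmas~\ref{lem:split} and~\ref{lem:T}(ii), every element of $T\setminus D$ is comparable with $x$ or with $y$. Every element of $D$ lies below an axis, is one of the points $(\pm1,\pm1)$, or lies above a point at infinity. Together with~(b), this shows that each $g_i$ satisfies at least one of
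\begin{equation}\label{eq:classes}
g_i\leq\mu_x,\qquad g_i\leq\mu_y,\qquad g_i\geq\nu_x,\qquad g_i\geq\nu_y,\qquad \infty_+\leq g_i\leq 1_D .
\end{equation}
Recall that $\nu_x\leq x\leq\mu_x$ and $\nu_y\leq y\leq\mu_y$. By~(c), each of the first four conditions holds for at most one $i$, and
\begin{equation}\label{eq:three}
\text{no point other than $c$ lies below $g_i$ for three indices $i$.}
\end{equation}
If one of the first two conditions holds for some $i$, then (c) shows that the third and fourth hold for no $i$, and that the fifth holds for at most one. This accounts for at most three indices, which is impossible. Hence the first two conditions never hold. After renumbering, $g_1\geq\nu_x$, $g_2\geq\nu_y$, and $g_3,g_4\in D$ lie above $\infty_+$.

The only elements of $D$ above $\infty_+$ that are moved by $\tau$ are the lines $\xi-\eta=\pm1$, and $\tau$ interchanges them. By~(a), $g_3=g_4$ is one of these lines.

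Now consider $g_2$. It is not below $x$ or $y$, because the first two conditions in~\eqref{eq:classes} fail. It is not above $x$, because the third condition holds only for $i=1$. Suppose that $g_2\geq y$. Since $g_2\nleq y$, Lemma~\ref{lem:split} gives $g_2\geq x\wedge z$, so $g_2\geq\mu_y\geq\ell_y$. Then the point $\ell_y\wedge g_3$ violates~\eqref{eq:three}. Therefore $g_2\in D$, and $g_2\geq\nu_y\vee0_D\geq\infty_y$. We have $g_2\neq\infty_y$ because $\infty_y\leq\mu_y$, and $g_2\neq1_D$ by~(a). So $g_2$ is a line through $\infty_y$. By~\eqref{eq:three}, it meets $g_3$ in $c$, and thus it is the line $\xi=1$.

Finally, the reflection $(\xi,\eta)\mapsto(\xi,-\eta)$ moves $c$, fixes $x$, $y$, and $g_2$, and sends $z$ to $c\leq g_3$. Hence $\tup w$ is $4$-linked, a contradiction.
\end{proof}

\subsection{Lattices with \texorpdfstring{$k$}{k} indispensable generators}\label{sec:K}

Fix $k\geq3$. Our next goal is a lattice in which every generating set contains three elements lying over $x,y,z$, together with $k-3$ elements that can play the role of both $\bot$ and $\top$ in Lemma~\ref{lem:obstruction}.

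Let $F$ be the free distributive lattice on $f_1,f_2,f_3$, and let $m\coloneqq(f_1\wedge f_2)\vee(f_1\wedge f_3)\vee(f_2\wedge f_3)$. Consider the lattice
\[
P\coloneqq\{(t,t',f,\varepsilon)\in T\times T\times F\times\{0,1\}\mid t\leq t'\}.
\]
For $i=1,\dots,k$, insert an element $a_i$ between $(\tup t_i,0)$ and $(\tup t_i,1)$, where
\[
\tup t_1\coloneqq(x,x,f_1),\quad \tup t_2\coloneqq(y,y,f_2),\quad \tup t_3\coloneqq(z,z,f_3),\quad \tup t_i\coloneqq(\bot,\top,m)\ \text{ for } i\geq4 .
\]
Let $K$ be the sublattice generated by $a_1,\dots,a_k$. The first two coordinates define surjective homomorphisms $\pi,\lambda\colon K\to T$, and $\pi(w)\leq\lambda(w)$ for every $w\in K$. For $d\in D$ and $\varepsilon\in\{0,1\}$, we write $\langle d,\varepsilon\rangle\coloneqq(d,d,m,\varepsilon)$, and we put $C\coloneqq\langle c,1\rangle$.

\begin{Lem}\label{lem:generation}
All the elements $\langle d,\varepsilon\rangle$ belong to $K$, and $K[C]$ is generated by $a_1,\dots,a_k$.
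\end{Lem}
\begin{proof}
The third coordinate shows that $a_2$ is incomparable with $a_3$, and that $a_1$ is incomparable with $a_2\vee a_3$ and with $a_2\wedge a_3$. By~\eqref{eq:insert} and Lemma~\ref{lem:T}(iii),
\[
\big(a_1\wedge(a_2\vee a_3)\big)\vee(a_2\wedge a_3)=\langle\infty_x,0\rangle,\qquad
\big(a_1\vee(a_2\wedge a_3)\big)\wedge(a_2\vee a_3)=\langle\ell_x,1\rangle .
\]
Permuting the indices, we obtain $\langle\infty_y,0\rangle$ and $\langle\ell_y,1\rangle$, and also, by Lemma~\ref{lem:T}(i), $\langle z,0\rangle$ and $\langle z,1\rangle$. Three of these six elements have join $\langle1_D,0\rangle$, and the other three have meet $\langle0_D,1\rangle$. Since $\infty_x,\infty_y,\ell_x,\ell_y,z$ generate $D$, for every $d\in D$ one of $\langle d,0\rangle$, $\langle d,1\rangle$ lies in $K$. Its join with $\langle0_D,1\rangle$, or its meet with $\langle1_D,0\rangle$, is the other one.

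The sublattice of $K[C]$ generated by the $a_i$ maps onto $K$, so it contains every element other than $C_0$ and $C_1$. It also contains $C_0=\langle c,0\rangle\vee\langle0_D,1\rangle$ and $C_1=\langle\ell,1\rangle\wedge\langle\ell',1\rangle$, where $\ell$ and $\ell'$ are distinct lines through $c$.
\end{proof}

\begin{Lem}\label{lem:avoid}
Let $\theta$ be a congruence of $K$ that avoids $C$. Then each $\{a_i\}$ is a class of $\theta$, and $\theta\subseteq\ker\pi\cap\ker\lambda$.
\end{Lem}
\begin{proof}
Let $K_0\coloneqq K\cap P$, let $\theta_0$ be the restriction of $\theta$ to $K_0$, and let $\rho_1,\dots,\rho_4$ be the kernels of the four coordinate projections of $K_0$. By congruence distributivity, for every congruence $\rho$ of $K_0$,
\begin{equation}\label{eq:CD}
\text{if}\quad\rho\cap\rho_i\ \text{is equality,}\quad\text{then}\quad\rho\cap(\theta_0\vee\rho_i)\subseteq\theta_0 .
\end{equation}
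In particular, a pair in $\theta_0\vee\rho_i$ whose members differ only in the $i$-th coordinate belongs to $\theta$.

First, we show that $\theta_0\subseteq\rho_4$. Otherwise, $\theta_0\vee\rho_4$ is the full relation. The element $h\coloneqq\langle1_D,0\rangle$ is incomparable with $C$, and it differs from $h\vee C=\langle1_D,1\rangle$ only in the fourth coordinate. Hence $(h,h\vee C)\in\theta$, although $\theta$ avoids $C$.

Next, suppose that the class of $a_i$ is not a singleton. Then it contains an element $w<a_i$ or an element $w>a_i$. If $w<a_i$, then $w^+\leq(\tup t_i,0)$, so $w$ lies in $K_0$ and has fourth coordinate $0$. The element $h=\langle1_D,0\rangle$ is not above $a_i$, by its fourth coordinate. It is not below $a_i$, because $m\nleq f_i$ if $i\leq3$, and $1_D\neq\bot$ if $i\geq4$. By~\eqref{eq:insert}, the elements $h\vee w$ and $h\vee a_i$ lie in $K_0$ and have different fourth coordinates. They are related by $\theta$, which contradicts $\theta_0\subseteq\rho_4$. The case $w>a_i$ is dual, with $h=\langle0_D,1\rangle$.

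Finally, suppose that $\theta\nsubseteq\ker\pi$. By Lemma~\ref{lem:T}(v), the congruence $\theta\vee\ker\pi$ identifies all elements of $\pi^{-1}(D)$. Each $\{a_i\}$ is a class of $\theta$, so the $a_i$ can be deleted from any sequence of $\theta$-steps and $\ker\pi$-steps between elements of $K_0$. Therefore $\theta_0\vee\rho_1$ identifies all elements of $K_0\cap\pi^{-1}(D)$. We distinguish two cases.

Case 1: $k\geq4$. The lattice $K$ contains
\[
h\coloneqq\big(a_4\wedge\langle1_D,0\rangle\big)\vee\langle0_D,1\rangle=(0_D,1_D,m,1),
\]
which is incomparable with $C$. It differs from $h\vee C=(c,1_D,m,1)$ only in the first coordinate, so $(h,h\vee C)\in\theta$, a contradiction. The same argument proves $\theta\subseteq\ker\lambda$, because $h$ differs from $h\wedge C=(0_D,c,m,1)$ only in the second coordinate.

Case 2: $k=3$. Here $\pi=\lambda$, so $\rho_1=\rho_2$. The element $h\coloneqq\langle z,1\rangle$ is incomparable with $C$, and $h\wedge C=\langle0_D,1\rangle$. Applying~\eqref{eq:CD} with $i=1$ and $\rho=\rho_3\cap\rho_4$, we obtain $(h,h\wedge C)\in\theta$, again a contradiction.
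\end{proof}

\subsection{The main result}

We now combine Sections~\ref{sec:T} and~\ref{sec:K} to obtain the lower bounds.

\begin{Thm}\label{thm:lower}
Let $k\geq3$. Put $n\coloneqq2k-2$ if $k\geq6$, and $n\coloneqq2k-3$ otherwise. There is a variety of lattices $\V$, defined by one identity in $k$ variables, such that $\V_n^{\sym}$ contains a finite lattice that is not in $\V$.
\end{Thm}
\begin{proof}
Let $\psi$ be a congruence of $K[C]$ that is maximal subject to $(C_0,C_1)\notin\psi$, and put $S\coloneqq K[C]/\psi$. Let $\kappa$ be the kernel of $K[C]\to K$. The lattice $S$ is subdirectly irreducible, and its least nontrivial congruence $(\psi\vee\kappa)/\psi$ identifies only $C_0/\psi$ and $C_1/\psi$. Let $S'$ be the quotient of $S$ by this congruence. By Lemma~\ref{lem:doubling}, the congruence $\theta\coloneqq(\psi\vee\kappa)/\kappa$ of $K$ avoids $C$, so Lemma~\ref{lem:avoid} applies to it.

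Let $\W$ be the variety generated by $S'$ and the proper sublattices of $S$. All these lattices are smaller than $S$, so $S\notin\W$ by Theorem~\ref{thm:jonsson}. By Lemma~\ref{lem:generation}, $S$ is generated by $k$ elements. Hence some identity in $k$ variables holds in $\W$ and fails in $S$. Let $\V$ be the variety defined by this identity. Then $\W\subseteq\V$ and $S\notin\V$. By Lemma~\ref{lem:padding}, it remains to show that every symmetric identity $s\approx t$ of arity exactly $n$ that holds in $\W$ also holds in $S$.

Suppose that $s\approx t$ fails at a tuple in $S^n$. This tuple generates $S$, since the identity holds in all proper sublattices. The value of $s$ at this tuple is $C_0/\psi$ or $C_1/\psi$, since the identity holds in $S'$. Lift the tuple to $K[C]$. Each $a_i$ is doubly irreducible in $K[C]$, and it is alone in its $\psi$-class by Lemma~\ref{lem:avoid}. Thus $K[C]\setminus\{a_i\}$ maps onto a proper sublattice of $S$, and the lifted tuple has to contain every $a_i$.

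Let $\tup b\in K^n$ be the image of the lifted tuple. As $s$ is symmetric, we may assume that
\[
\tup b=(a_1,a_2,a_3,\ b_1,\dots,b_{n-k},\ a_4,\dots,a_k).
\]
We have $(s(\tup b),C)\in\theta$, and so $s(\pi(\tup b))=s(\lambda(\tup b))=c$ by Lemma~\ref{lem:avoid}. Put $\tup w\coloneqq(x,y,z,\pi(b_1),\dots,\pi(b_{n-k}))$. Since $\pi\leq\lambda$, we obtain
\[
s(\tup w,\underbrace{\bot,\dots,\bot}_{k-3})=c,\qquad s(\tup w,\underbrace{\top,\dots,\top}_{k-3})\leq c .
\]
The length of $\tup w$ is $e+(k-3)$, where $e\coloneqq n-2k+6$. If $k\leq5$, then $e=3$. If $k\geq6$, then $e=4$ and $n-k\geq4$. In both cases $\tup w$ is $e$-linked by Lemma~\ref{lem:linked}. This contradicts Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{Cor}\label{cor:main}
Every variety of lattices is equal to its symmetric part. Moreover, $N(k)=2k-1$ for $k\geq6$, and $N(k)\in\{2k-2,2k-1\}$ for $k=3,4,5$. In particular, $N(k)>k$ for every $k\geq3$.
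\end{Cor}
\begin{proof}
By Theorem~\ref{thm:upper}, every identity of a variety $\V$ follows from symmetric identities that hold in $\V$. Hence $\V=\V^{\sym}$. The bounds on $N(k)$ are given by Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\section{Conclusion}

By Corollary~\ref{cor:main}, two lattices generate the same variety exactly when they satisfy the same symmetric identities. By Theorem~\ref{thm:single} and~\cite{McKenzie}, the variety generated by a finite lattice is defined by one symmetric identity. Three quantitative questions are left open by our arguments.

\begin{problem}
Is $N(k)=2k-1$ also for $k=3,4,5$?
\end{problem}

The restriction $k\geq6$ comes only from the four additional entries required in Lemma~\ref{lem:linked}.

\begin{problem}
What is the least $n$ such that every lattice identity in $k$ variables is equivalent to a single symmetric identity of arity $n$?
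\end{problem}

The proof of Theorem~\ref{thm:single} gives $n\leq(8k^2)^{k+1}$, whereas our only lower bound is $N(k)$.

Finally, the lattices $S$ from Theorem~\ref{thm:lower} are not modular, because a finite subdirectly irreducible modular lattice is simple. It is therefore possible that fewer variables suffice for modular lattices.

\begin{problem}
Determine the analogue of $N(k)$ for varieties of modular lattices.
\end{problem}

\begin{thebibliography}{9}

\bibitem{AG}
L.~Aburub and G.~Gyenizse, Outer and inner medians in some small lattices. Preprint, arXiv:2603.17958 (2026).

\bibitem{CGK}
G.~Cz\'edli, G.~Gyenizse, and \'A.~Kunos, Symmetric embeddings of free lattices into each other. \emph{Algebra Universalis} \textbf{80} (2019); arXiv:1805.02554.

\bibitem{Day}
A.~Day, A simple solution to the word problem for lattices. \emph{Canad. Math. Bull.} \textbf{13} (1970), 253--254.

\bibitem{FJN}
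R.~Freese, J.~Je\v{z}ek, and J.~B.~Nation, \emph{Free Lattices}. Mathematical Surveys and Monographs 42, American Mathematical Society, 1995.

\bibitem{Gratzer}
G.~Gr\"atzer, \emph{Lattice Theory: Foundation}. Birkh\"auser, 2011.

\bibitem{Jonsson}
B.~J\'onsson, Algebras whose congruence lattices are distributive. \emph{Math. Scand.} \textbf{21} (1967), 110--121.

\bibitem{McKenzie}
R.~McKenzie, Equational bases for lattice theories. \emph{Math. Scand.} \textbf{27} (1970), 24--38.

\bibitem{Whitman1}
P.~M.~Whitman, Free lattices. \emph{Ann. of Math.} \textbf{42} (1941), 325--330.

\bibitem{Whitman2}
P.~M.~Whitman, Free lattices II. \emph{Ann. of Math.} \textbf{43} (1942), 104--115.

\end{thebibliography}

\end{document}
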